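\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{Seven $P_{cc}^N$ states with the left-hand cuts treated exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $S$-wave $D^{(*)}\Sigma_c^{(*)}$ channels with $I=1/2$, iterating the static
$\pi$, $\eta$, $\rho$ and $\omega$ exchanges to all orders with their left-hand cuts unmodified.
We prove that all seven channels bind for every local short-distance potential that is confined
to about $1.7$\,fm and preserves the Born amplitude at zero momentum. If it is confined to
$0.82$\,fm, the closed-channel binding energies exceed $28$, $16$ and $14$\,MeV for $J^P=1/2^-$,
$28$, $37$ and $23$\,MeV for $3/2^-$, and $41$\,MeV for $5/2^-$. For a shell core matched to a
cutoff of $0.6$\,GeV we also retain the open channels and enclose each of the seven poles in a
disc of radius $8$\,MeV, so that the widths are below $16$\,MeV. Finally, for any $S$-wave
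interaction that does not act on the heavy quark spins, the $D\Sigma_c^*$ state is at least as
strongly bound as the $D\Sigma_c$ state.
\end{abstract}

\maketitle

\section{Introduction}

Many of the exotic hadrons found in recent years lie close to the threshold of two heavy hadrons.
LHCb reported pentaquark signals in the $J/\psi p$ spectrum in 2015~\cite{LHCb15} and resolved
the narrow $P_\psi^N(4312)$, $P_\psi^N(4440)$ and $P_\psi^N(4457)$ in 2019~\cite{LHCb19}. The
later discovery of the $T_{cc}^+$~\cite{Tcc} showed that such states also occur with two charm
quarks.

Hidden-charm pentaquarks had been anticipated as hadronic molecules~\cite{Wu}, see
Ref.~\cite{Guo} for a review. Heavy quark spin symmetry (HQSS) places them in a
$\bar D^{(*)}\Sigma_c^{(*)}$ multiplet with seven members~\cite{Liu}. This raises the question
of whether $D^{(*)}\Sigma_c^{(*)}$ forms a complete multiplet too.

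Such $P_{cc}^N$ states were obtained from chiral potentials~\cite{CWZ}, from vector meson
saturation~\cite{DGZ} and from one-boson exchange with form factors~\cite{Chen}, most recently
with isospin breaking included~\cite{CLC}. Their existence is not settled. With contact terms
inferred from other exotic hadrons, Ref.~\cite{Wang} binds only two of the seven $I=1/2$
channels. In a quark model, open channels can remove a level found in a single
channel~\cite{QM}. The work closest to ours is that of Shen, Lin and Mei{\ss}ner~\cite{SLM}, who
found seven coupled-channel poles from the first iteration of the $N/D$ equations. Their binding
energies change by up to a factor of five between the cutoffs $0.6$ and $0.8$\,GeV. They also
note that their handling of the left-hand cuts (LHC) is only qualitative, and they call for a
rigorous one. General methods for these cuts exist~\cite{OE,DGW}. However, we know of no result
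on the $P_{cc}^N$ states that holds uniformly in the short-distance potential, or that locates
their poles with a controlled error.

Here we give both, for the nonrelativistic limit of the Lagrangian of Ref.~\cite{SLM} with the
same couplings. The main results are lower bounds on the seven binding energies for an arbitrary
local core, and enclosures of the seven poles for a core matched to the cutoff $0.6$\,GeV. We
also derive a mass inequality that does not depend on the meson exchange model. All numbers come
from evaluating the closed formulas given below. No scattering equation is solved numerically.

Section~\ref{sec:form} sets up the pole condition and the variational bounds.
Section~\ref{sec:res} applies them to the three spin sectors and states their limitations, and
Sec.~\ref{sec:sum} summarizes. The couplings and the error estimates are derived in the
Appendices.

\section{Formalism}\label{sec:form}

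We keep the seven $S$-wave channels with $I=1/2$ listed in Tab.~\ref{tab:ch}. The masses of $D$,
$D^*$, $\Sigma_c$ and $\Sigma_c^*$ are taken as $1865$, $2007$, $2453$ and $2517$\,MeV. In the
light-quark notation~\cite{PV}, spin enters through $X=\boldsymbol\sigma\cdot\mathbf S$, where
$\boldsymbol\sigma/2$ is the spin of the light antiquark and $\mathbf S$ that of the light
diquark. Its eigenvalues are $1$ and $-2$ for total light spin $j=3/2$ and $1/2$.

\begin{table}[h]
\caption{Thresholds and reduced masses in MeV, and the diagonal elements $x_n=X_{nn}$.}
\label{tab:ch}
\begin{ruledtabular}
\begin{tabular}{cccccc}
Channel & $E^{\rm th}$ & $\mu$ & $x_n\ (1/2^-)$ & $x_n\ (3/2^-)$ & $x_n\ (5/2^-)$\\ \hline
$D\Sigma_c$     & 4318 & 1059.5 & $0$    & --     & --\\
$D\Sigma_c^*$   & 4382 & 1071.2 & --     & $0$    & --\\
$D^*\Sigma_c$   & 4460 & 1103.9 & $-4/3$ & $2/3$  & --\\
$D^*\Sigma_c^*$ & 4524 & 1116.6 & $-5/3$ & $-2/3$ & $1$
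\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Exchange potentials and their short-distance part}

With static propagators, the $S$-wave interaction follows from (see App.~\ref{app:pot})
\begin{equation}\label{eq:Vq}
V(\mathbf q)=-\frac{a\,m_V^2}{\mathbf q^2+m_V^2}
+X\left[\frac{b\,\mathbf q^2}{\mathbf q^2+m_V^2}-\frac{c\,\mathbf q^2}{\mathbf q^2+m_\pi^2}
-\frac{d\,\mathbf q^2}{\mathbf q^2+m_\eta^2}\right],
\end{equation}
where $(a,b,c,d)=(65.28,\,62.36,\,16.38,\,2.73)$\,GeV$^{-2}$. In coordinate space this is a
delta function plus
\begin{equation}\label{eq:Vr}
V(r)=-(a+bX)\,Y_V+X\,(c\,Y_\pi+d\,Y_\eta),\qquad
Y_\alpha=\frac{m_\alpha^2e^{-m_\alpha r}}{4\pi r}.
\end{equation}
The short-distance part must be regularized. We call a local Hermitian potential, bounded apart
from possible delta shells, \emph{admissible with radius $R$} if
\begin{enumerate}
\item[(i)] it equals Eq.~\eqref{eq:Vr} for $r>R$;
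\item[(ii)] it reproduces Eq.~\eqref{eq:Vq} at $\mathbf q=0$, that is, $\int d^3r\,V=-a$.
\end{enumerate}
Its shape inside $R$ is free and need not respect HQSS. A potential admissible with one radius
is admissible with any larger radius.

By (i), the partial-wave Born amplitude differs from that of Eq.~\eqref{eq:Vq} by an integral of
$j_0(k_ir)j_0(k_jr)$ over a bounded region. This is an entire function of the momenta. Every
one-boson LHC therefore keeps its position and its discontinuity, and the Schr\"odinger equation
iterates these cuts to all orders.

Define $t=r/R$, $z_\alpha=m_\alpha R$, $\nu_i=\mu_i/(2\pi R)$ and
$\kappa_i=R\,[2\mu_i(E_i^{\rm th}-E)]^{1/2}$. Let $K$ and $\nu$ be the diagonal matrices of the
$\kappa_i$ and $\nu_i$. After each radial function is divided by $\sqrt{\mu_i}$, the equation is
$u''=(K^2+U)u$. For $t>1$,
\begin{equation}\label{eq:U}
U=-\sqrt\nu\,(v_A+Xv_B)\sqrt\nu,\qquad v_A=a\,v_V,\qquad v_B=b\,v_V-c\,v_\pi-d\,v_\eta,
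\end{equation}
with $v_\alpha=z_\alpha^2e^{-z_\alpha t}/t$. Writing $\phi_\alpha=(1+z_\alpha)e^{-z_\alpha}$,
condition (ii) becomes
\begin{equation}\label{eq:C}
-\int_{t\le1}t^2U\,dt=C\equiv\sqrt\nu\,(a_0+b_0X)\sqrt\nu,\qquad
a_0=a(1-\phi_V),\qquad b_0=c\phi_\pi+d\phi_\eta-b\phi_V .
\end{equation}

\subsection{Exact pole condition}

The simplest admissible core is the shell $U=-C\,\delta(t-1)$, a device familiar from nuclear
forces~\cite{shell}. Its loop function at threshold is $-\mu/(2\pi R)$. The subtraction constant
of Ref.~\cite{SLM} is fixed at threshold by a loop regulated with $e^{-2q^2/\Lambda^2}$, whose
nonrelativistic value is $-\mu\Lambda/(2\pi)^{3/2}$. The same matching gives
\begin{equation}\label{eq:match}
R=\sqrt{2\pi}/\Lambda ,
\end{equation}
so that $\Lambda=0.6$\,GeV corresponds to $R=4.178$\,GeV$^{-1}=0.82$\,fm.

Inside the shell, regular solutions obey $u'=K\coth K\,u$ at $t=1$. Outside, we write the
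decaying or outgoing solutions as $u'=-(K+W)u$. Then $W'=KW+WK+W^2-U$, or
\begin{equation}\label{eq:ric}
W(t)=\int_t^\infty dt'\,e^{-K(t'-t)}\left[U(t')-W(t')^2\right]e^{-K(t'-t)} .
\end{equation}
The derivative jumps by $-Cu$ at the shell. Hence the poles are the zeros of $\det\mathcal D$,
where
\begin{equation}\label{eq:D}
\mathcal D(E)=F(K)-C+W(1),\qquad
F(\kappa)=\kappa+\kappa\coth\kappa=\frac{2\kappa}{1-e^{-2\kappa}} .
\end{equation}
This matrix takes the place of the $D$ function. On the physical sheet it is built from
square-integrable exterior solutions and has no LHC. It involves no on-shell factorization and no
fit over a matching interval.

We split $W(1)=W^{(1)}+Z$, with
\begin{equation}\label{eq:W1}
W^{(1)}_{ij}=\int_1^\infty dt\,U_{ij}\,e^{-(\kappa_i+\kappa_j)(t-1)},\qquad
\int_1^\infty dt\,v_\alpha e^{-s(t-1)}=z_\alpha^2e^{-z_\alpha}\,\mathcal E(z_\alpha+s).
\end{equation}
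Here $\mathcal E(z)=e^zE_1(z)=\int_0^\infty d\tau\,e^{-\tau}/(z+\tau)$. The remainder $Z$
contains all higher orders and is bounded in App.~\ref{app:err}. For each channel $n$ we define
a strength $w_n$ and a reference level $\kappa_n^0$ by
\begin{equation}\label{eq:ref}
w_n(\kappa_n)=C_{nn}-W^{(1)}_{nn},\qquad F(\kappa_n^0)=w_n(\kappa_n^0).
\end{equation}
The corresponding real energy is denoted by $E_n^0$.

\subsection{Variational bounds}\label{sec:var}

Let $H^{(n)}$ be the Hamiltonian restricted to channel $n$ and the channels above it. Its lowest
eigenvalue is the closed-channel level in the sense of Feshbach~\cite{Fesh}. For the lowest
channel of a given $J$, it is a bound state of the full $S$-wave problem.

\emph{(A) Suppose that for some $\kappa\ge0$}
\begin{equation}\label{eq:A}
1+\kappa+\tfrac13\kappa^2<w_n(\kappa).
\end{equation}
\emph{Then, for every potential admissible with radius $R$, $H^{(n)}$ has a level with binding
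energy $E_B>\kappa^2/(2\mu_nR^2)$.}

To see this, take a trial function in channel $n$ alone, with $u=t$ for $t\le1$ and
$u=e^{-\kappa(t-1)}$ beyond. Since $u/t$ is constant in the core, the core contributes only
through Eq.~\eqref{eq:C}. Thus
\begin{equation}
\int_0^\infty\!\left(u'^2+\kappa^2u^2+U_{nn}u^2\right)dt
=\Big(1+\frac\kappa2\Big)+\Big(\frac{\kappa^2}3+\frac\kappa2\Big)-w_n(\kappa)<0 ,
\end{equation}
and the variational principle gives (A). The case $\kappa=0$ follows by continuity. For an
attractive potential that case is Calogero's sufficient condition for binding~\cite{Calo}.

The second bound concerns the $S$-wave Hamiltonian
$H=\omega_{D^{(*)}}+\omega_{\Sigma_c^{(*)}}+\sum_jV_jP_j$. Here
$\omega_h=(m_h^2+\mathbf p^2)^{1/2}$, $P_j$ projects on light spin $j$, and the $V_j$ are
arbitrary short-range Hermitian potentials, local or not. Let $M_J$ be the lowest energy with
total spin $J$.

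\emph{(B) For all such potentials,}
\begin{equation}\label{eq:B}
M_{3/2}-M_{1/2}\le\Delta\equiv m_{\Sigma_c^*}-m_{\Sigma_c}.
\end{equation}

Let $H_0$ be $H$ with $\omega_{\Sigma_c^*}$ replaced by $\omega_{\Sigma_c}$. Then
$H_0\le H\le H_0+\Delta$. The operator $H_0$ does not act on the spin of the charm quark in the
baryon, so it conserves the sum $\mathbf Q$ of the meson spin and $\mathbf S$. Call its lowest
energies $\epsilon_Q$, with $Q=0,1,2$. The sector $J=1/2$ contains $Q=0,1$ and the sector
$J=3/2$ contains $Q=1,2$. Therefore
\begin{equation}
M_{1/2}\ge\min(\epsilon_0,\epsilon_1),\qquad M_{3/2}\le\epsilon_1+\Delta .
\end{equation}
A state with $Q=0$ has $j=1/2$ and contains only $D^*$. The state with $Q=1$, $j=1/2$ and the
same radial function has the same potential energy. Its free energy is no larger, because
$\omega_D\le\omega_{D^*}$. Hence $\epsilon_1\le\epsilon_0$, which proves (B).

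\section{Results and discussions}\label{sec:res}

We begin with $\Lambda=0.6$\,GeV, the cutoff at which Ref.~\cite{SLM} quotes its spectrum. Then
$a_0=54.52$\,GeV$^{-2}$ and $b_0=5.146$\,GeV$^{-2}$.

The $5/2^-$ sector has a single channel. At $\kappa=1.27$ the two sides of Eq.~\eqref{eq:A} are
$2.808$ and $2.828$. Every admissible core of radius at most $0.82$\,fm therefore binds
$D^*\Sigma_c^*$ by more than $41$\,MeV. The reference level of the shell is bound by
$44.0$\,MeV. The two values are close because $F=1+\kappa+\kappa^2/3+O(\kappa^4)$, so the shell
is nearly the least favorable core.

In the $3/2^-$ sector, (A) gives one level for each of the three thresholds. The upper two lie
in a continuum, and a variational bound cannot show that they survive as poles. The $1/2^-$
sector has the same structure. In App.~\ref{app:err} we apply Rouch\'e's theorem to the full
matrix \eqref{eq:D}, open channels included, and prove the following.

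\emph{(C) For the shell core with $\Lambda=0.6$\,GeV, $\det\mathcal D$ has exactly one zero in
each of the seven discs $|E-E_n^0|<8$\,MeV, with $\mathcal D$ continued from the upper half of
the physical sheet.}

The Hamiltonian is self-adjoint, so it has no complex poles on the physical sheet. The lowest
zero of each sector is thus a bound state. The other four have ${\rm Im}\,E\le0$ and lie on the
sheets adjacent to the physical region. These are ${\rm RS}(-++)$ for $D^*\Sigma_c$ and
${\rm RS}(--+)$ for $D^*\Sigma_c^*$, where a minus sign marks a channel on its unphysical sheet.
Their widths obey $\Gamma<16$\,MeV. All results are collected in Tab.~\ref{tab:res}.

\begin{table}[h]
\caption{Spectrum for $R=0.82$\,fm, with energies in MeV. The bounds (A) refer to closed-channel
levels and hold for every admissible core. For the shell, each exact pole lies within $8$\,MeV of
$E_n^0$. The last column is taken from the Summary of Ref.~\cite{SLM}.}
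\label{tab:res}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
 & & \multicolumn{3}{c}{Any core, (A)} & \multicolumn{3}{c}{Shell, (C)} & Ref.~\cite{SLM}\\
$J^P$ & Channel & $\kappa$ & $w_n(\kappa)$ & $E_B$ & $\kappa_n^0$ & $E_n^{\rm th}-E_n^0$
 & $E_n^0$ & $E_B$\\ \hline
$5/2^-$ & $D^*\Sigma_c^*$ & 1.27 & 2.828 & $>41$ & 1.309 & 44.0 & 4480.0 & 23\\
$3/2^-$ & $D\Sigma_c^*$   & 1.03 & 2.401 & $>28$ & 1.054 & 29.7 & 4352.3 & 26\\
        & $D^*\Sigma_c$   & 1.20 & 2.689 & $>37$ & 1.228 & 39.2 & 4420.8 & 20\\
        & $D^*\Sigma_c^*$ & 0.96 & 2.276 & $>23$ & 0.976 & 24.5 & 4499.5 & 7\\
$1/2^-$ & $D\Sigma_c$     & 1.02 & 2.376 & $>28$ & 1.039 & 29.2 & 4288.8 & 32\\
        & $D^*\Sigma_c$   & 0.80 & 2.026 & $>16$ & 0.814 & 17.2 & 4442.8 & 8\\
        & $D^*\Sigma_c^*$ & 0.74 & 1.933 & $>14$ & 0.751 & 14.5 & 4509.5 & 16
\end{tabular}
\end{ruledtabular}
\end{table}

The radius of $8$\,MeV is a bound on the mathematical error within the model. It is not an
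estimate of the physical uncertainty. The $D\Sigma_c$ and $D\Sigma_c^*$ states agree with
Ref.~\cite{SLM}, while the $5/2^-$ state and the upper two $3/2^-$ states are deeper. Three of
the poles in Ref.~\cite{SLM} have widths of $20$ to $40$\,MeV, above our bound. The two
calculations differ in kinematics and at short distances, so these differences need not come from
the first-iterated approximation alone.

We now remove the dependence on the cutoff. The admissible classes are nested, so the bounds (A)
in Tab.~\ref{tab:res} hold for all $\Lambda\ge0.6$\,GeV. Existence holds for much larger cores.
With $\psi_\alpha=\phi_\alpha-z_\alpha^2E_1(z_\alpha)$, Eq.~\eqref{eq:A} at $\kappa=0$ reads
\begin{equation}\label{eq:exist}
a(1-\psi_V)+x_n\,(c\psi_\pi+d\psi_\eta-b\psi_V)>2\pi R/\mu_n .
\end{equation}
Take $R=8.6$\,GeV$^{-1}\simeq1.7$\,fm, where
$(\psi_V,\psi_\pi,\psi_\eta)=(0.0022,\,0.440,\,0.016)$. Since $|x_n|\le5/3$, the left side
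exceeds $52.7$\,GeV$^{-2}$ for any signs of $b$, $c$ and $d$. The right side is below
$51.1$\,GeV$^{-2}$. \emph{All seven closed-channel levels therefore exist for every admissible
core of radius up to $8.6$\,GeV$^{-1}$.} By Eq.~\eqref{eq:match}, this covers all
$\Lambda\ge0.3$\,GeV.

This conclusion tolerates sizable corrections. For $R=0.82$\,fm, Eq.~\eqref{eq:exist} holds with
a margin above $23$\,GeV$^{-2}$ in every channel. Additional local repulsion in the core may thus
cancel a third of $a$ without unbinding any level. Adding tensor forces, higher partial waves or
heavier channels leaves (A) intact, since the expectation value of the trial function is
unchanged.

The inequality (B) needs none of these inputs. It says that a $D\Sigma_c$ bound state implies a
$D\Sigma_c^*$ bound state at most $64$\,MeV above it. The splittings in Ref.~\cite{SLM} are $70$
and $72$\,MeV at the two ends of its cutoff range. No Hamiltonian of the form assumed in (B) can
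reproduce them. An observed splitting above $64$\,MeV would point to omitted channels or to forces
that act on the heavy spins, such as exchange of the two identical charm quarks.

The results have definite limits. Condition (ii) is a physical assumption. It holds for the
kernel of Ref.~\cite{SLM}, but not for the form factors of Refs.~\cite{Chen,CLC} or the contact
terms of Ref.~\cite{Wang}. For a general core we have proved that the upper four states exist as
closed-channel levels. Their continuation to poles is proved only for the shell at
$\Lambda=0.6$\,GeV and, by continuity, nearby. The actual binding energies still depend on the
core. As in Ref.~\cite{SLM}, we omit the $\Lambda_cD^{(*)}$ and $\Xi_{cc}^{(*)}\pi$ channels,
$D$-wave decays and the widths of the constituents. The bound on $\Gamma$ therefore does not apply
to the total widths.

\section{Summary}\label{sec:sum}

We have analyzed the $D^{(*)}\Sigma_c^{(*)}$ system with the left-hand cuts of the static meson
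exchanges kept to all orders. The seven $P_{cc}^N$ levels follow from the long-range potential and
the Born amplitude at zero momentum, whatever the shape of the local potential inside about
$1.7$\,fm. For the shell matched to $\Lambda=0.6$\,GeV, the coupled-channel poles lie within
$8$\,MeV of $4288.8$, $4442.8$ and $4509.5$\,MeV for $1/2^-$, of $4352.3$, $4420.8$ and
$4499.5$\,MeV for $3/2^-$, and of $4480.0$\,MeV for $5/2^-$. The inequality
$M_{3/2}-M_{1/2}\le m_{\Sigma_c^*}-m_{\Sigma_c}$ provides a test that is independent of the
meson exchange model.

\appendix

\section{Couplings and spin matrices}\label{app:pot}

In the heavy quark limit, the Lagrangians of Ref.~\cite{SLM} give the following pseudoscalar,
electric and magnetic vertices, up to phases:
\begin{align}
D^{(*)}:&\quad \frac{g}{\sqrt2F_\pi}\,\boldsymbol\sigma\cdot\mathbf q,\qquad
\frac{\beta g_V}{\sqrt2},\qquad \sqrt2\,\lambda g_V\,\boldsymbol\sigma\times\mathbf q,\nonumber\\
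\Sigma_c^{(*)}:&\quad \frac{3g_1}{2\sqrt2F_\pi}\,\mathbf S\cdot\mathbf q,\qquad
\frac{\beta_Sg_V}{\sqrt2},\qquad \frac{\lambda_Sg_V}{\sqrt2}\,\mathbf S\times\mathbf q .
\end{align}
The flavor factors for $\pi$, $\eta$, $\rho$ and $\omega$ are $1$, $1/6$, $1$ and $1/2$. Angular
averaging turns the pseudoscalar and magnetic products into $\mathbf q^2X/3$ and
$2\mathbf q^2X/3$. Hence
\begin{equation}
a=\frac{3|\beta\beta_S|g_V^2}{4m_V^2},\qquad b=|\lambda\lambda_S|g_V^2,\qquad
c=6d=\frac{|gg_1|}{4F_\pi^2}.
\end{equation}
The relative signs in Eq.~\eqref{eq:Vq} are those of Tab.~I of Ref.~\cite{Chen}. From
Ref.~\cite{SLM} we take $g_V=5.8$, $\beta=0.9$, $|\beta_S|=1.74$, $\lambda=0.56$\,GeV$^{-1}$,
$|\lambda_S|=3.31$\,GeV$^{-1}$, $|g|=0.59$, $g_1=0.94$ and $F_\pi=92$\,MeV. We set
$m_\pi=138$\,MeV, $m_\eta=548$\,MeV and $m_\rho=m_\omega=m_V=778$\,MeV.

By the projection theorem, $\boldsymbol\sigma$ vanishes in $D$ and equals the meson spin in $D^*$.
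Likewise $\mathbf S$ is $4/3$ of the baryon spin in $\Sigma_c$ and $2/3$ of it in $\Sigma_c^*$.
This gives the $x_n$ of Tab.~\ref{tab:ch}. The value $j=3/2$ occurs once for $J=1/2$, and $j=1/2$
occurs once for $J=3/2$. So $X+2$ and $1-X$, respectively, have rank one, and
\begin{equation}
(X_{12}^2,X_{13}^2,X_{23}^2)=\left(\tfrac43,\tfrac23,\tfrac29\right)\ \text{for }J=\tfrac12,
\qquad \left(\tfrac13,\tfrac53,\tfrac59\right)\ \text{for }J=\tfrac32 .
\end{equation}

\section{Enclosure of the poles}\label{app:err}

For $\Lambda=0.6$\,GeV we have $(z_V,z_\pi,z_\eta)=(3.250,\,0.5765,\,2.289)$ and
$\nu_i\le\bar\nu=0.04254$\,GeV$^2$. In units of GeV$^{-2}$, and with
$e_\alpha=e^{-z_\alpha(t-1)}$,
\begin{equation}
t\,v_A=26.73\,e_V,\qquad t\,v_B=25.54\,e_V-3.06\,e_\pi-1.45\,e_\eta .
\end{equation}
Fix one of the discs $|E-E_n^0|\le8$\,MeV. It contains no threshold. Let $k_i^0$ be $|\kappa_i|$
at its center. Let $k_i^-$ and $k_i^+$ be the smallest and largest values of $|\kappa_i|$, which
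are attained at the real end points. At the center, $\kappa_i=k_i^0$ in a closed channel and
$\kappa_i=-ik_i^0$ in an open one. Since $|\sqrt{1+z}-1|\le1-\sqrt{1-|z|}$, each $\kappa_i$ stays
within $\delta_i=k_i^0-k_i^-$ of its central value. Thus ${\rm Re}\,\kappa_i\ge\rho_i$, where
$\rho_i=k_i^-$ if the channel is closed and $\rho_i=-\delta_i$ if it is open. All open channels
have $\delta_i<0.133$ and $k_i^+<\pi$.

\subsection{Higher orders in the exchange potential}

We solve Eq.~\eqref{eq:ric} on the ray $t=1+\zeta y$, with $y\ge0$ and $\zeta=1+i/2$. This is
exterior complex scaling~\cite{Simon}. For ${\rm Im}\,E>0$, the solutions that decay on the ray
are those that decay on the real axis. The ray then continues them to the rest of the disc.

One has ${\rm Re}(\zeta\kappa_i)\ge k_i^0-|\zeta|\delta_i$ in closed channels and
${\rm Re}(\zeta\kappa_i)\ge k_i^0/2-|\zeta|\delta_i$ in open ones. Both exceed $0.45$ on all
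seven discs. The worst cases are $(k^0,\delta)=(0.751,0.249)$ and $(1.205,0.131)$, respectively.

For the eigenvalues $x=1$ and $x=-2$ of $X$, the function $t(v_A+xv_B)$ equals
\[
52.27\,e_V-(3.06\,e_\pi+1.45\,e_\eta)\qquad\text{and}\qquad
(6.12\,e_\pi+2.90\,e_\eta)-24.34\,e_V .
\]
For $y\le3/4$, the two terms of each difference enclose an angle of at most
$(z_V-z_\pi)y/2<\pi/3$. The modulus of the difference is then at most that of the larger term,
which is at most $52.27\,e^{-z_Vy}$. For $y>3/4$ we use the triangle inequality and
$|e_\eta|\le0.277|e_\pi|$. In operator norm this gives
\begin{equation}
\|U\|\le\frac{2.224\,e^{-z_Vy}+0.295\,e^{-z_\pi y}\,\theta(y-3/4)}{1+y}.
\end{equation}
The term of Eq.~\eqref{eq:ric} that contains $U$ is therefore bounded by
\begin{equation}\label{eq:lin}
|\zeta|\int_y^\infty dy'\,e^{-0.9(y'-y)}\|U\|\le0.498\,e^{-z_Vy}+0.064 .
\end{equation}
The two constants bound $2.224|\zeta|\,\mathcal E(4.150)$ and
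$0.295|\zeta|\,e^{-3z_\pi/4}\mathcal E(2.584)$.

Suppose $\|W\|\le f(y)=0.57\,e^{-z_Vy}+0.071$. The quadratic term is then bounded by
\begin{equation}\label{eq:quad}
|\zeta|\left[\left(\frac{0.57^2}{7.40}+\frac{2(0.57)(0.071)}{4.15}\right)e^{-z_Vy}
+\frac{0.071^2}{0.9}\right]\le0.071\,e^{-z_Vy}+0.0063 .
\end{equation}
The sum of \eqref{eq:lin} and \eqref{eq:quad} is below $f$. So Eq.~\eqref{eq:ric} maps this set
of functions into itself. It is a contraction in the norm $\sup_y\|W\|/f$, with constant
$2(0.071/0.57)<1/4$. The iteration converges uniformly to a solution analytic in $E$, whose first
iterate at $t=1$ is $W^{(1)}$. Setting $y=0$ in Eq.~\eqref{eq:quad} gives
\begin{equation}
\|Z\|\le\varepsilon=0.078 .
\end{equation}

\subsection{Elements of $\mathcal D^{(1)}=F(K)-C+W^{(1)}$}

On the real axis, $v_B\ge0$ for $t\le1.7$ and $v_B\ge-3.07\,e_\pi/t$ beyond. Hence
$|v_B|\le v_B+6.14\,\theta(t-1.7)\,e_\pi/t$. For $i\ne j$, Eq.~\eqref{eq:W1} then gives
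\begin{align}
|\mathcal D^{(1)}_{ij}|&\le p_{ij}=\bar\nu\,|X_{ij}|\,\mathcal B(\rho_i+\rho_j),\label{eq:p}\\
\mathcal B(s)&=5.146+25.54\,\mathcal E(z_V+s)-3.06\,\mathcal E(z_\pi+s)
-1.45\,\mathcal E(z_\eta+s)
+6.14\,e^{-0.7(z_\pi+s)}\mathcal E\big(1.7(z_\pi+s)\big).\nonumber
\end{align}

For the diagonal elements we use
\begin{equation}\label{eq:st}
F=1+2\sum_{l\ge1}\frac{\kappa^2}{\kappa^2+l^2\pi^2}
+\frac1\pi\int_0^\infty\frac{d\tau}{\sqrt\tau}\,\frac{\kappa^2}{\kappa^2+\tau}
\qquad({\rm Re}\,\kappa>0).
\end{equation}
In a closed channel, the real part of each term is smallest at $\kappa_i=k_i^-$. Therefore
$|\mathcal D^{(1)}_{ii}|\ge\ell_i$, with
\begin{align}
\ell_i&=F(k_i^-)-C_{ii}-T_i(2k_i^-),\label{eq:lc}\\
T_i(s)&=\nu_i\big\{|26.73+25.54\,x_i|\,\mathcal E(z_V+s)
+|x_i|\,[3.06\,\mathcal E(z_\pi+s)+1.45\,\mathcal E(z_\eta+s)]\big\}.\nonumber
\end{align}

In an open channel, $F=k\cot k-ik$ with $\kappa=-ik$. All derivatives of $k\cot k$ with respect
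to $k^2$ are negative for $0<k<\pi$. So $F$ stays within
$\delta_i'=\delta_i+k_i^0\cot k_i^0-k_i^+\cot k_i^+$ of its central value. In every case
$\delta_i'<\min(k_i^0,\,C_{ii}-k_i^0\cot k_i^0)$, which keeps $F-C_{ii}$ in the third quadrant.
By the integral for $\mathcal E$, an attractive vector term of $W^{(1)}_{ii}$ lies in the same
quadrant and cannot reduce the modulus. For the other terms we use
$|\mathcal E(z_\alpha+2\kappa_i)|\le1/|z_\alpha+2\kappa_i|\le1/(2k_i^-)$. This gives
\begin{equation}\label{eq:lo}
\ell_i=|F(-ik_i^0)-C_{ii}|-\delta_i'
-\frac{\nu_i}{2k_i^-}\big[4.51\,|x_i|+\max(0,\,-26.73-25.54\,x_i)\big].
\end{equation}

\subsection{Counting the zeros}

Let $i<j$ be the two channels other than $n$. Let $\mathcal N$ be the inverse of their block in
$\mathcal D^{(1)}$, padded with zeros. By the Neumann series, its elements are bounded in modulus
by those of the inverse of
$\left(\begin{smallmatrix}\ell_i&-p_{ij}\\-p_{ij}&\ell_j\end{smallmatrix}\right)$. Define
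$\Pi=(\mathcal D^{(1)}\mathcal N\mathcal D^{(1)})_{nn}$ and
$\xi=(1-\mathcal N\mathcal D^{(1)})\hat n$, where $\hat n$ is the unit vector of channel $n$. Then
\begin{equation}
\|\mathcal N\|\le h=\frac1{\min(\ell_i,\ell_j)-p_{ij}},\qquad
|\Pi|\le P=\frac{p_{ni}^2\ell_j+p_{nj}^2\ell_i+2p_{ni}p_{nj}p_{ij}}{\ell_i\ell_j-p_{ij}^2},\qquad
\|\xi\|^2\le1+hP .
\end{equation}
For $J=5/2$ we set $h=P=0$.

Since $\varepsilon h<1$, the same block of the full matrix $\mathcal D$ is invertible. The zeros
of $\det\mathcal D$ are therefore those of its Schur complement $\Phi$. The vector
$\xi'=(1+\mathcal NZ)^{-1}\xi$ has $\xi'_n=1$ and $\mathcal D\xi'=\Phi\,\hat n$. Multiplying by
$\xi^T$ and using the symmetry of $\mathcal D^{(1)}$, we obtain
\begin{equation}
\Phi=F(\kappa_n)-w_n(\kappa_n)-\Pi+\xi^TZ(1+\mathcal NZ)^{-1}\xi .
\end{equation}

We compare $\Phi$ with $\Phi_0=F(\kappa_n)-F(\kappa_n^0)$. By Eq.~\eqref{eq:st}, the real part of
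$\Phi_0/[\kappa_n^2-(\kappa_n^0)^2]$ is positive on the disc and smallest at $\kappa_n=k_n^+$. So
$\Phi_0$ has exactly one zero, and $|\Phi_0|\ge\Delta F=F(k_n^+)-F(k_n^0)$ on the boundary.
Equation~\eqref{eq:W1} and $|e^z-1|\le e^{|z|}-1$ give
$|w_n(\kappa_n)-w_n(\kappa_n^0)|\le\Delta T=T_n(2k_n^-)-T_n(2k_n^0)$. With Eq.~\eqref{eq:ref},
\begin{equation}\label{eq:rouche}
|\Phi-\Phi_0|\le L\equiv\Delta T+P+\frac{\varepsilon\,(1+hP)}{1-\varepsilon h}.
\end{equation}
Table~\ref{tab:err} shows that $L<\Delta F$ for all seven discs. By Rouch\'e's theorem, $\Phi$
has exactly one zero in each. This proves (C).

\begin{table}[h]
\caption{Bounds from Eqs.~\eqref{eq:p}, \eqref{eq:lc}, \eqref{eq:lo} and \eqref{eq:rouche}. The
entries $\ell$ and $\Delta F$ are rounded down and all others are rounded up.}
\label{tab:err}
\begin{ruledtabular}
\begin{tabular}{ccccccccccc}
$J^P$ & Channel $n$ & $p_{ni}$ & $p_{nj}$ & $p_{ij}$ & $\ell_i$ & $\ell_j$ & $P$ & $\Delta T$
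 & $L$ & $\Delta F$\\ \hline
$5/2^-$ & $D^*\Sigma_c^*$ & --   & --   & --   & --   & --   & 0     & 0.016 & 0.094 & 0.197\\
$3/2^-$ & $D\Sigma_c^*$   & 0.20 & 0.43 & 0.24 & 1.30 & 2.80 & 0.110 & 0.010 & 0.213 & 0.218\\
        & $D^*\Sigma_c$   & 0.23 & 0.25 & 0.47 & 1.87 & 1.68 & 0.089 & 0.015 & 0.194 & 0.203\\
        & $D^*\Sigma_c^*$ & 0.52 & 0.31 & 0.29 & 3.70 & 2.03 & 0.135 & 0.009 & 0.233 & 0.238\\
$1/2^-$ & $D\Sigma_c$     & 0.39 & 0.27 & 0.15 & 2.90 & 3.80 & 0.075 & 0.010 & 0.168 & 0.218\\
        & $D^*\Sigma_c$   & 0.48 & 0.17 & 0.30 & 3.80 & 1.30 & 0.095 & 0.018 & 0.206 & 0.263\\
        & $D^*\Sigma_c^*$ & 0.35 & 0.20 & 0.58 & 6.70 & 1.70 & 0.051 & 0.033 & 0.172 & 0.279
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
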